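\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof for a supercritical wave equation]
{A short proof of global existence for a supercritical\\
wave equation with dispersed and short-pulse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Wyatt and Zhao proved global existence and pointwise decay for
\[
\Phi_{tt}-\Delta\Phi\pm|\Phi|^{p-1}\Phi=0,\qquad p>5,
\]
in $\R^{1+3}$, for large data that are the sum of a dispersed piece and an
outgoing short pulse. We give an elementary proof of their theorem, with a
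stronger pointwise bound. After one rescaling, a cancellation in Kirchhoff's
formula controls both pieces at once, and John's iteration completes the
argument. No energy estimates or vector fields are used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions in $\R^{1+3}$ of the Cauchy problem
\begin{equation}\label{eq:main}
\Phi_{tt}-\Delta\Phi\pm|\Phi|^{p-1}\Phi=0,\qquad
(\Phi,\partial_t\Phi)|_{t=1}=(\Phi_0,\Phi_1),
\end{equation}
with $p>5$ and either sign. The critical Sobolev exponent
$\frac32-\frac2{p-1}$ exceeds $1$, so the problem is energy-supercritical.

Dong, Wyatt and Zhao \cite{DWZ} recently solved \eqref{eq:main} for all
$t\ge1$ when
\[
(\Phi_0,\Phi_1)=(u_0,u_1)+(w_0,w_1)
\]
is built from two pieces depending on a small parameter $\epsilon$. The first
is \emph{dispersed}, a model case being $u_0=\epsilon^{1/2}\chi(\epsilon x)$.
The second is an outgoing \emph{short pulse}, of amplitude $\epsilon^{1/2}$ on
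a spherical shell of thickness $\epsilon$. The first piece makes the data large
below $\dot H^1$, and the second makes them large above $\dot H^1$.

Our purpose is to give a short proof of their result. Its rough form is as
follows; the full statement is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rough}
For every $A>0$ there are data with $\|\Phi_0\|_{\dot H^s}\ge A$ for all
$s\ge0$ such that \eqref{eq:main} has a classical solution on
$[1,\infty)\times\R^3$.
\end{theorem}

\subsection{Previous work}
For small data, John \cite{John} constructed global solutions by iterating in a
weighted $L^\infty$ space, using the positivity of the fundamental solution in
three dimensions. Asakura \cite{Asakura} extended the method to data without
compact support. The weight, the Duhamel estimate and the iteration used below
come from these works. Their theorems do not cover a short pulse, because they
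require the derivatives of the data to be pointwise small.

Large radial solutions of \eqref{eq:main} were constructed by Krieger and
Schlag \cite{KS} and by Beceanu and Soffer \cite{BS1}. The latter work is the
closest to ours in spirit. It treats radial data with
$\Phi_1=-\partial_r\Phi_0-\Phi_0/r$, including data on thin shells, and exploits
the fact that their free evolution is controlled by the amplitude of $\Phi_0$.
In \cite{BS2} the same authors use positivity to obtain comparison criteria for
global existence, some of them without symmetry.

Short pulses go back to Christodoulou \cite{Chr}, and are usually handled by
energy methods; see for example \cite{MPY,ZZ}. The proof in \cite{DWZ}, which is
the only earlier proof of their theorem known to us, is of this kind. It
commutes the equation with up to five vector fields and closes four bootstrap
arguments: one for the dispersed piece, and three for the pulse, in a short time
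slab, near the light cone, and on interior hyperboloids. A further hierarchy of
estimates shows that the solution is classical. We use none of the results of
\cite{DWZ}.

\subsection{Main result and the proof}
Write $x=r\omega$ with $r=|x|$, and let $\|\cdot\|$ be the norm of
$L^2(\R^3)$. The hypotheses below are those of \cite[Theorem 1.2]{DWZ}. The
dispersed piece satisfies, for $k=0,1,2$,
\begin{equation}\label{eq:disp}
\sum_{|I|\le6-k,\ |J|=k}\big\|\langle x\rangle^{|I|}\nabla^I\nabla^Ju_0\big\|
+\sum_{|I|\le5-(k-1)_+}
\big\|\langle x\rangle^{|I|+(1-k)_+}\nabla^I\nabla^{(k-1)_+}u_1\big\|
\le\epsilon^{k-1}.
\end{equation}
The short pulse is
\begin{equation}\label{eq:pulse}
w_0=\epsilon^{1/2}h_0\big(\tfrac{1-r}{\epsilon},\omega\big),\qquad
w_1=\epsilon^{-1/2}h_1\big(\tfrac{1-r}{\epsilon},\omega\big).
\end{equation}
Here $h_0,h_1$ are functions on $\R^3$ supported in $\{1\le|x|\le2\}$, and
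$h_i(\rho,\omega)$ means $h_i(\rho\omega)$ for $\rho\ge0$ and $0$ for $\rho<0$.
It is assumed that
\begin{equation}\label{eq:out}
\sum_{|I|\le6}|\nabla^Ih_0|+\sum_{|I|\le5}|\nabla^Ih_1|\le1,
\qquad |w_1+\partial_rw_0|\le\epsilon^{1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
For each $p>5$ there is $\epsilon_0>0$ with the following property. If
$0<\epsilon<\epsilon_0$ and $(\Phi_0,\Phi_1)=(u_0,u_1)+(w_0,w_1)$ satisfies
\eqref{eq:disp}--\eqref{eq:out}, then \eqref{eq:main} has a solution
$\Phi\in C^2([1,\infty)\times\R^3)$, and
\begin{equation}\label{eq:decay}
|\Phi(t,x)|
\lesssim\epsilon^{-1}(\epsilon^{-1}+t+r)^{-1}(\epsilon^{-1}+|t-r|)^{-1/2}
\le\epsilon^{-1}\langle t+r\rangle^{-1}\langle t-r\rangle^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The last expression in \eqref{eq:decay} is the bound stated in \cite{DWZ}. The
middle one also gives $|\Phi|\lesssim\epsilon^{1/2}$ everywhere.
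\end{remark}

\begin{remark}
The only quantitative facts about the pulse that we use are the location of its
support, the bound $|\nabla w_0|\le\epsilon^{-1/2}$, and the second condition in
\eqref{eq:out}. In particular, the proof allows the angular derivatives of $w_0$
to be as large as the radial one.
\end{remark}

\noindent\textbf{Outline of the proof.}
Set
\begin{equation}\label{eq:scale}
\Phi(t,x)=\epsilon^{1/2}U\big(\epsilon(t-1),\epsilon x\big),\qquad
f(x)=\epsilon^{-1/2}\Phi_0(x/\epsilon),\qquad
g(x)=\epsilon^{-3/2}\Phi_1(x/\epsilon).
\end{equation}
Then \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:U}
U_{tt}-\Delta U=\mu|U|^{p-1}U,\qquad (U,\partial_tU)|_{t=0}=(f,g),
\end{equation}
with $\mu=\mp\epsilon^{(p-5)/2}$. Since $p>5$, the coupling $\mu$ is small. It
therefore suffices to show that the free wave with data $(f,g)$ decays uniformly
in $\epsilon$.

The obstacle is that $\nabla f$ and $g$ can have size $\epsilon^{-2}$.
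Kirchhoff's formula, however, involves them only through
\[
g+\sigma\cdot\nabla f=(g+\partial_rf)+(\sigma-\omega)\cdot\nabla f,
\]
evaluated at $y=x+t\sigma$, where $|\sigma|=1$ and $\omega=y/|y|$. The first
term is controlled by the outgoing condition. In the second, $\sigma-\omega$
vanishes when $x=0$, and this cancels the factor $1/|x|$ that describes focusing
at the origin. What remains is an integral of $|\nabla f|$ across the shell,
which is bounded because the shell has thickness $\epsilon^2$. This observation
is the one ingredient that we add to John's method.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and recalls standard facts. In Section
\ref{sec:data} we check that both pieces of the data are bounded in a single
norm. Section \ref{sec:linear} contains the two linear estimates, and Section
\ref{sec:global} the iteration and the proofs of the theorems.

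\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The constants in $\lesssim$ are absolute unless we say otherwise. The symbol
$\nabla$ refers to spatial derivatives, and $C^j_b$ is the space of functions on
$\R^3$ whose derivatives of order at most $j$ are continuous and bounded. We
assume $\epsilon\le\frac14$ throughout. For $t\ge0$ put
\[
W(t,x)=W(t,r)=(1+t+r)^{-1}(1+|t-r|)^{-1/2}\le1.
\]
For $f\in C^1(\R^3)$ tending to $0$ at infinity and $g$ continuous, let
$D_f(\rho)=\max_{|y|=\rho}|\nabla f(y)|$ and
\begin{equation}\label{eq:N}
N(f,g)=\sup_{x\ne0}\,r(1+r)^{3/2}\,|g+\partial_rf|
+\sup_{a\ge0}\,(1+a)^{1/2}\int_a^\infty(1+\rho)D_f(\rho)\,d\rho .
\end{equation}
This quantity is homogeneous of degree one and satisfies the triangle
inequality.

\subsection{Standard results}
Let $M_tz(x)=\frac1{4\pi}\int_{\mathbb S^2}z(x+t\sigma)\,d\sigma$ be the
spherical mean. The formulas of Kirchhoff and Duhamel are
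\begin{align}
V(t,x)&=\frac1{4\pi}\int_{\mathbb S^2}
\big[f+t(g+\sigma\cdot\nabla f)\big](x+t\sigma)\,d\sigma,\label{eq:V}\\
KG(t,x)&=\int_0^t(t-s)\,M_{t-s}[G(s,\cdot)](x)\,ds.\label{eq:K}
\end{align}
Note that $|G|\le H$ implies $|KG|\le KH$.

\begin{lemma}[See {\cite[Chapter I]{Sogge}}]\label{lem:rep}
Suppose that $f\in C^3$, $g\in C^2$, and that $G,\nabla G,\nabla^2G$ are
continuous on $[0,\infty)\times\R^3$. Then $U=V+KG$ is a $C^2$ solution of
$U_{tt}-\Delta U=G$ with data $(f,g)$ at $t=0$.
\end{lemma}

If $m\ge0$ and $t,r>0$, the substitution $\rho=|x+t\sigma|$ gives
\begin{equation}\label{eq:radial}
t\,M_t[m(|\cdot|)](x)=\frac1{2r}\int_{|t-r|}^{t+r}\rho\,m(\rho)\,d\rho.
\end{equation}
With $a=1+|t-r|$ and $b=1+t+r$ we have $b-a=2\min(t,r)$, and so
\begin{equation}\label{eq:int}
\int_{|t-r|}^{t+r}(1+\rho)^{-3/2}\,d\rho
=\frac{2(b-a)}{\sqrt{ab}\,(\sqrt a+\sqrt b)}\le4\min(t,r)\,W(t,r).
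\end{equation}
The embedding $H^2\subset L^\infty$ on the unit ball, rescaled to the ball with
centre $x$ and radius $\langle x\rangle/2$, on which
$\langle y\rangle\ge\langle x\rangle/2$, gives
\begin{equation}\label{eq:sob}
\langle x\rangle^{j+3/2}|z(x)|\lesssim
\sum_{|I|\le2}\big\|\langle\cdot\rangle^{|I|+j}\nabla^Iz\big\|,\qquad j=0,1.
\end{equation}
Finally, for $z\in C^3_b$ we have the interpolation inequality (see
\cite{Nirenberg})
\begin{equation}\label{eq:interp}
\|\nabla^jz\|_{L^\infty}\lesssim
\|z\|_{L^\infty}^{1-j/3}\|\nabla^3z\|_{L^\infty}^{j/3},\qquad j=1,2.
\end{equation}

\section{Bounds for dispersed and short-pulse data}\label{sec:data}

\begin{lemma}\label{lem:data}
Under \eqref{eq:disp}--\eqref{eq:out}, the rescaled data \eqref{eq:scale} belong
to $C^4_b\times C^3_b$, $f$ tends to $0$ at infinity, and $N(f,g)\lesssim1$.
\end{lemma}

\begin{proof}
The first two claims hold because $(u_0,u_1)\in H^6\times H^5$ and
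$(w_0,w_1)$ is $C^4\times C^3$ with compact support. By the triangle inequality,
we may bound $N$ for each piece separately.

\smallskip
$\bullet$ \emph{The dispersed piece.} Let $q$ be $u_1$ or a component of
$\nabla u_0$. Apply \eqref{eq:sob} to $q$ with $j=1$ and to $\nabla q$ with
$j=0$. The cases $k=0$ and $k=2$ of \eqref{eq:disp} give, respectively,
\[
|q|\lesssim\epsilon^{-1}r^{-5/2},\qquad |\nabla q|\lesssim\epsilon\,r^{-3/2}.
\]
Integrating the second bound along a ray from infinity yields
$|q|\lesssim\epsilon r^{-1/2}$. After the rescaling \eqref{eq:scale}, the two
bounds on $q$ become
\[
|\nabla f|+|g|\lesssim\min(r^{-1/2},r^{-5/2})\lesssim r^{-1/2}(1+r)^{-2}.
\]
As $\int_a^\infty\rho^{-1/2}(1+\rho)^{-1}d\rho\lesssim(1+a)^{-1/2}$, both
suprema in \eqref{eq:N} are $\lesssim1$.

\smallskip
$\bullet$ \emph{The short pulse.} It is supported where
$1-2\epsilon\le r\le1-\epsilon$. There the map
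$x\mapsto\frac{1-r}{\epsilon}\omega$ stretches radial vectors by $\epsilon^{-1}$
and tangential vectors by $\frac{1-r}{\epsilon r}\le4\le\epsilon^{-1}$. Hence
$|\nabla w_0|\le\epsilon^{-1/2}$. The rescaled pulse is supported in a shell of
thickness $\epsilon^2$ inside $\{r\le\epsilon\}$, and satisfies
\[
|\nabla f|\le\epsilon^{-2},\qquad |g+\partial_rf|\le\epsilon^{-1}
\]
by \eqref{eq:out}. Thus $\int_0^\infty D_f\,d\rho\le1$ and
$r|g+\partial_rf|\le1$. Both $D_f$ and $g+\partial_rf$ vanish for $r\ge1$, so
again both suprema are $\lesssim1$.
\end{proof}

\section{Pointwise estimates for the linear equation}\label{sec:linear}

By continuity, it is enough to prove the two estimates of this section for
$t,r>0$.

\begin{proposition}[Free waves]\label{prop:free}
If $N=N(f,g)<\infty$, then the function \eqref{eq:V} satisfies $|V|\le9NW$.
\end{proposition}

\begin{proof}
Write $y=x+t\sigma=\rho\omega$ with $\rho=|y|$. Then \eqref{eq:V} reads
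\[
V=M_tf+tM_t[g+\partial_rf]
+\frac t{4\pi}\int_{\mathbb S^2}(\sigma-\omega)\cdot\nabla f(y)\,d\sigma
=:V_1+V_2+V_3.
\]

$\bullet$ \emph{The terms $V_1$ and $V_2$.} By \eqref{eq:N},
\[
|f(y)|\le\int_\rho^\infty D_f\le N(1+\rho)^{-3/2},\qquad
\rho\,|(g+\partial_rf)(y)|\le N(1+\rho)^{-3/2}.
\]
We insert these into \eqref{eq:radial}, and use $\rho\le2\max(t,r)$ and
\eqref{eq:int}:
\[
|V_1|+|V_2|\le
N\int_{|t-r|}^{t+r}\Big(\frac{\rho}{2rt}+\frac1{2r}\Big)(1+\rho)^{-3/2}\,d\rho
\le N\Big(\frac1{\min(t,r)}+\frac1{2r}\Big)4\min(t,r)W\le6NW.
\]

$\bullet$ \emph{The term $V_3$.} We have $\rho(\omega-\sigma)=x+(t-\rho)\sigma$
and $|t-\rho|\le r$. Together with $|\sigma-\omega|\le2$, this gives the key
inequality
\begin{equation}\label{eq:key}
\rho\,|\sigma-\omega|\le2\min(\rho,r).
\end{equation}
By \eqref{eq:radial} and \eqref{eq:key},
\[
|V_3|\le\int_{|t-r|}^{t+r}\frac{\min(\rho,r)}{r}\,D_f(\rho)\,d\rho.
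\]
For $\rho\ge|t-r|$ we have $1+t+r\le1+\rho+2r$, so
$(1+t+r)\min(\rho,r)/r\le1+3\rho$. Therefore
\[
|V_3|\le\frac3{1+t+r}\int_{|t-r|}^\infty(1+\rho)D_f(\rho)\,d\rho\le3NW.
\qedhere
\]
\end{proof}

The next bound is a simple case of the basic estimate in \cite{John,Asakura}.

\begin{lemma}[Duhamel term]\label{lem:john}
$K(W^3)\le4W$.
\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:radial},
\[
K(W^3)(t,x)=\frac1{2r}\int_0^t\int_{|t-s-r|}^{t-s+r}\rho\,W(s,\rho)^3\,d\rho\,ds.
\]
Put $\alpha=s+\rho$ and $\beta=s-\rho$, so that
$d\rho\,ds=\frac12\,d\alpha\,d\beta$. On the domain of integration,
$|t-r|\le\alpha\le t+r$ and $\rho W^3\le(1+\alpha)^{-3/2}(1+|\beta|)^{-3/2}$.
Since $\int_\R(1+|\beta|)^{-3/2}d\beta=4$, \eqref{eq:int} gives
\[
K(W^3)\le\frac1r\int_{|t-r|}^{t+r}(1+\alpha)^{-3/2}\,d\alpha\le4W.\qedhere
\]
\end{proof}

\section{Global existence of classical solutions}\label{sec:global}

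\begin{proposition}\label{prop:global}
Let $(f,g)\in C^4_b\times C^3_b$, with $f$ tending to $0$ at infinity, and let
$B=9N(f,g)<\infty$. If
\begin{equation}\label{eq:small}
8p\,|\mu|\,(2B)^{p-1}\le1,
\end{equation}
then \eqref{eq:U} has a solution $U\in C^2([0,\infty)\times\R^3)$ with
$|U|\le2BW$.
\end{proposition}

\begin{proof}
Let $F(z)=|z|^{p-1}z$, and define $U_0=0$ and $U_{n+1}=V+\mu KF(U_n)$.

\smallskip
\noindent\textbf{Step 1: Convergence.} We claim that
\begin{equation}\label{eq:diff}
|U_{n+1}-U_n|\le2^{-n}BW\qquad\text{for all }n\ge0.
\end{equation}
For $n=0$ this is Proposition \ref{prop:free}. Let $n\ge1$, and suppose that it
holds for all smaller indices. Then $|U_n|,|U_{n-1}|\le2BW$, and since
$W^p\le W^3$,
\[
|F(U_n)-F(U_{n-1})|\le p(2B)^{p-1}\,2^{1-n}B\,W^3.
\]
Lemma \ref{lem:john} and \eqref{eq:small} now give \eqref{eq:diff}. Hence $U_n$
converges uniformly to a continuous function $U$, with $|U|\le2BW$ and
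$U=V+\mu KF(U)$.

\smallskip
\noindent\textbf{Step 2: Regularity.} Fix $T>0$. In this step, constants may
depend on $T,p,\mu,f,g$, but not on $n$. Spatial derivatives pass under the
integrals \eqref{eq:V} and \eqref{eq:K}, and $F\in C^3$. So, by induction, each
$U_n$ has bounded continuous spatial derivatives up to order three on
$[0,T]\times\R^3$. Let $a_n(t)=\|\nabla^3U_n(t)\|_{L^\infty}$. Since
$|U_n|\le2B$, the chain rule and \eqref{eq:interp} give
\[
|\nabla^3F(U_n)|\lesssim|\nabla^3U_n|+|\nabla^2U_n||\nabla U_n|+|\nabla U_n|^3
\lesssim a_n(t).
\]
Thus $a_{n+1}(t)\le L+L\int_0^ta_n(s)\,ds$ on $[0,T]$ for some constant $L$, and
by induction $a_n(t)\le Le^{Lt}$. Applying \eqref{eq:interp} to $U_n-U_m$, we
see that $\nabla U_n$ and $\nabla^2U_n$ converge uniformly on
$[0,T]\times\R^3$. Therefore $U$, and with it $F(U)$, has continuous spatial
derivatives up to order two. By Lemma \ref{lem:rep}, $U=V+\mu KF(U)$ is a $C^2$
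solution of \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:data} gives $B\lesssim1$. Since $|\mu|=\epsilon^{(p-5)/2}$ and
$p>5$, condition \eqref{eq:small} holds for all $\epsilon$ below some
$\epsilon_0(p)\le\frac14$. Proposition \ref{prop:global} and \eqref{eq:scale}
then give a $C^2$ solution of \eqref{eq:main} with
\[
|\Phi(t,x)|\le2B\epsilon^{1/2}W\big(\epsilon(t-1),\epsilon r\big)
=2B\epsilon^{-1}(\epsilon^{-1}+t-1+r)^{-1}(\epsilon^{-1}+|t-1-r|)^{-1/2}.
\]
As $\epsilon^{-1}\ge4$, replacing $t-1$ by $t$ changes each bracket by at most a
factor of $2$. This proves \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Fix nonzero $\chi\in C_c^\infty(\R^3)$ and $h_0\in C_c^\infty(\{1<|x|<2\})$, on
which the constants below may depend. Take $u_0=\epsilon^{1/2}\chi(\epsilon x)$,
$u_1=0$ and $h_1=\partial_rh_0$, so that $w_1+\partial_rw_0=0$. After $\chi$ and
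$h_0$ are multiplied by a small constant, \eqref{eq:disp}--\eqref{eq:out} hold
for all $\epsilon\le\frac14$. Moreover,
\[
\|\nabla u_0\|\gtrsim1,\qquad\|\nabla w_0\|\gtrsim1,\qquad
\|\nabla^2u_0\|+\|w_0\|\lesssim\epsilon.
\]
By Plancherel's theorem, for small $\epsilon$ the function
$|\xi|\widehat{\Phi_0}$ has $L^2$ norm $\gtrsim1$ on each of the sets
$\{|\xi|\le1\}$ and $\{|\xi|\ge1\}$. For any $s\ge0$ we have $|\xi|^s\ge|\xi|$
on one of them. So $\|\Phi_0\|_{\dot H^s}\ge c$, with $c>0$ independent of $s$
and $\epsilon$. Now multiply the data by $A/c$. Then $B\lesssim A/c$, and
\eqref{eq:small} still holds once $\epsilon$ is small enough.
\end{proof}

\end{document}
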